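\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cM}{\mathcal M}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\Fuk}{\mathcal{F}uk}
\DeclareMathOperator{\Cth}{Cth}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{nota}{Notations}

\begin{document}
\title{The $A_\infty$-category of Lagrangian cobordisms in the symplectization of $P\times\R$, built from the negative ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
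Legout proved that augmented exact Lagrangian cobordisms in the symplectization of $Y=P\times\R$ form a unital $A_\infty$-category whose morphisms are computed by the Rabinowitz complexes $\Cth_+$. We give a short proof. Up to quasi-isomorphism, these complexes and their operations are read off from the Chekanov-Eliashberg differential of the negative ends. The category then comes from a Yoneda lemma, which needs continuation elements only for Legendrians, and only against finitely many of them at a time.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $(P,\beta)$ be a Liouville manifold of dimension $2n\geq2$ and let $Y=P\times\R$, with contact form $dz+\beta$. We are concerned with exact Lagrangian cobordisms $\La^-\prec_\Sigma\La^+$ in $\R\times Y$, together with an augmentation $\ep^-$ of the Chekanov-Eliashberg algebra of $\La^-$.

To a transverse pair of these, Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG} associated a complex $\Cth(\Sigma_0,\Sigma_1)$, and they proved that it is acyclic. By reversing the chords used at the positive end, Legout \cite{Leg} obtained a complex $\Cth_+(\Sigma_0,\Sigma_1)$ which need not be acyclic and which carries operations $\mfm_d$. Her main theorem says that these complexes compute the morphisms of a unital $A_\infty$-category. We prove it in the following form. The conventions on almost complex structures and transversality are in Section \ref{sec:defcth}.

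\begin{teo}\label{main}
There is a strictly unital $A_\infty$-category $\Fuk(\R\times Y)$ whose objects are the pairs $(\Sigma,\ep^-)$, and there are maps
\[
F_d:\Cth_+(\Sigma_{d-1},\Sigma_d)\otimes\dots\otimes\Cth_+(\Sigma_0,\Sigma_1)\to\hom_{\Fuk(\R\times Y)}(\Sigma_0,\Sigma_d),
\]
defined for all transverse tuples, such that:
\begin{enumerate}
\item $F_1$ induces an isomorphism $H^*(\Cth_+(\Sigma_0,\Sigma_1),\mfm_1)\cong H^*\hom_{\Fuk(\R\times Y)}(\Sigma_0,\Sigma_1)$;
\item the $F_d$ satisfy the $A_\infty$-functor equations with respect to the $\mfm_d$.
\end{enumerate}
\end{teo}

Part 1 gives \cite[Theorem 2]{Leg}. Part 2 says that the compositions are those prescribed by Legout's operations, and it is the only comparison with her category that we make.

The original proof constructs a continuation element between a cobordism and its push-off. For this it identifies discs on copies of the cobordism with gradient lines, by wrapping the ends and using formulas for the differential and the product of a concatenation. It then chooses countably many representatives, each with a cofinal sequence of perturbations, and localizes as in \cite{GPS}. The three steps below replace all of this. No cobordism is perturbed and no representatives are chosen.\\

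\noindent\textbf{Reduction to the negative end:}
There is a transfer map from $\Cth_+(\Sigma_0,\Sigma_1)$ to a complex generated by all mixed chords of $\La_0^-\cup\La_1^-$. Its cone reduces to the dual of $\Cth(\Sigma_1,\Sigma_0)$, so it is a quasi-isomorphism. Once the negative ends are stacked above one another, their discs have a single positive puncture, and the $A_\infty$-equations amount to $\partial^2=0$.\\

\noindent\textbf{Local continuation elements:}
Between isotopic Legendrians we only ask for a cycle which acts invertibly against a given finite set of Legendrians. Its existence is a property of one Chekanov-Eliashberg algebra up to stable isomorphism, and can be checked on a $2$-copy.\\

\noindent\textbf{Yoneda lemma:}
Each augmented Legendrian defines a module over the Legendrians transverse to it, and modules have identity morphisms. Local continuation elements suffice to compute the morphisms between these modules, because a cycle in a bar complex involves only finitely many objects.\\

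Continuation elements for cobordisms come out as a consequence.

\begin{teo}\label{cont}
Let $(\Sigma_0,\Sigma_1)$ be a transverse pair with Legendrian isotopic negative ends. For each augmentation $\ep_0^-$ there are an augmentation $\ep_1^-$ and a degree $0$ cycle $e\in\Cth_+(\Sigma_0,\Sigma_1)$ such that $F_1(e)$ is invertible in $H^0\Fuk(\R\times Y)$. In particular $\mfm_2(\,\cdot\,,e)$ and $\mfm_2(e,\,\cdot\,)$ are quasi-isomorphisms whenever they are defined.
\end{teo}

This is a version of \cite[Theorem 1]{Leg}. Here $\Sigma_1$ need not be close to $\Sigma_0$. On the other hand $\ep_1^-$ is supplied by the proof, and for a small push-off we do not identify it with the canonical copy of $\ep_0^-$.\\

\noindent\textbf{Results used and earlier work:}
Besides the standard analysis of holomorphic discs we quote three theorems: the invariance of the Chekanov-Eliashberg algebra \cite{EESu}, the description of the $2$-copy \cite{EESa}, and the acyclicity of $\Cth$ \cite{CDGG}. The proof in \cite{Leg} relies on the same three papers.

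No result of \cite{Leg} is assumed, but the definitions of $\mfm_d$ and of the transfer maps are Legout's. So is Proposition \ref{ainf}, which we reprove from the same moduli spaces. She also notes that several entries of $\mfm_1$ are transposes of Cthulhu entries. That the cohomology depends only on the negative ends is implicit in the wrapping argument of \cite[Section 4.3]{Leg}.

The operations of Section \ref{sec:leg} are those of \cite{CKESW,BC}, and are a form of immersed Floer theory in $P$ \cite{AJ,CDGG2}. Morse chords serve as units in \cite{NRSSZ}; for unital categories of Legendrians in higher dimensions, obtained by localization, see \cite{Liu} and its references. Operations defined only on transverse tuples were formalized by Kontsevich and Soibelman \cite{KS}. Efimov \cite{Ef} turns them into a category when there are enough morphisms acting invertibly against all objects. Our Yoneda argument is modelled instead on the acyclicity of the bar complex of an algebra with local units \cite{Wo}.

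\section{Background}

\subsection{Geometric set-up}

We work over $\Z_2$ and assume $2c_1(P)=0$. Legendrians are closed and chord generic, and may be empty. Legendrians and cobordisms carry Maslov potentials, which isotopies transport. Augmentations are graded. The primitive of a cobordism is constant on each of its two ends. We write $\pi:Y\to P$ for the projection and $\ell$ for the length of a chord or of a word of chords.

\begin{defi}
A tuple $\bs\La=(\La_0,\dots,\La_d)$ of Legendrians, $d\geq0$, is \emph{transverse} if the only multiple points of $\pi:\bigsqcup\La_i\to P$ are transverse double points. Its \emph{stack} is the link obtained by translating the $\La_i$ in the $z$-direction until each $\La_i$ lies entirely above $\La_{i+1}$. We call the $\La_i$ the \emph{layers}.
\end{defi}

The chords of the stack correspond to the double points. A chord ending on $\La_i$ and starting on $\La_j$ has \emph{type} $(i,j)$. Thus $i\leq j$, and the chord is \emph{pure} if $i=j$ and \emph{mixed} otherwise. A word has type $(i,j)$ if its letters have types $(i,i_1),(i_1,i_2),\dots,(i_k,j)$. The empty word has every type $(i,i)$.

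\subsection{Legendrian contact homology}

Almost complex structures on $P$ are compatible with $d\beta$ and cylindrical at infinity. Given a stack, let $\cM_J(c;w)$ be the space of non-constant $J$-holomorphic discs in $P$ with boundary on its projection, a positive corner at the chord $c$, and negative corners at the letters of the word $w$. The expected dimension is $|c|-|w|-1$ and the area is $\ell(c)-\ell(w)$. This space is empty unless $w$ has the type of $c$. It depends neither on the heights of the layers nor on the layers which $c$ and $w$ do not meet.

We call $J$ \emph{regular} for $\bs\La$ if the spaces of expected dimension at most $1$ are transversely cut out. The differential of the free algebra on the chords is then
\[
\partial_Jc=\sum_{|w|=|c|-1}\#\cM_J(c;w)\,w .
\]
We call $J$ \emph{adapted} if each double point has $J$-holomorphic coordinates in which both sheets are real analytic. A \emph{stabilization} adjoins generators $a,b$ of the same type with $\partial a=b$.

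\begin{teo}[{\cite[Propositions 2.3 and 2.6, Lemma 2.5]{EESu}}]\label{ees}
Among the structures adapted to a stack, an open dense set is regular, and $\partial_J^2=0$ for adapted regular $J$. If corresponding layers of two stacks are Legendrian isotopic, then their differential graded algebras, for any adapted regular structures, have stabilizations which are isomorphic by an isomorphism preserving types.
\end{teo}

Types are Mishachev's link grading \cite{Mi}. They are not recorded in \cite{EESu}, but the isotopy can be run through stacks, and the isomorphisms constructed there are assembled from boundary words of discs, which preserve types.

We use Gromov compactness in the form proved in \cite{IS}. Discs of bounded area in a compact set, with a fixed number of corners, subconverge to a stable tree of discs when the immersions converge smoothly to one with transverse double points and the almost complex structures converge in $C^0$.

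\subsection{The $2$-copy}

\begin{teo}[{\cite[Theorem 3.6]{EESa}}]\label{twocopy}
After a small isotopy of a Legendrian $L$, there are a Morse function $f$ and a metric on $L$, a copy $L^\uparrow$ lying entirely above $L$ and perturbed by $f$, and an adapted regular $J$ for $(L^\uparrow,L)$, with the following properties.
\begin{enumerate}
\item The bijection $q\mapsto q^\uparrow$ between the chords of $L$ and of $L^\uparrow$ identifies their differentials.
\item The mixed chords are a chord $c_x$ of degree $\ind(x)-1$ for each critical point $x$ of $f$, and two chords for each chord $q$ of $L$. We call the longer of the two $\hat q$.
\item The only terms of $\partial_J$ containing a letter $c_x$ with $x$ a local minimum are
\[
c_x+c_{x'}\ \text{ in }\partial_Jc_y,\qquad\qquad q^\uparrow c_{x(q^-)}+c_{x(q^+)}\,q\ \text{ in }\partial_J\hat q .
\]
Here $y$ has index $1$ and its two descending flow lines end at $x$ and $x'$; the chord $q$ runs from $q^-$ to $q^+$; and $x(p)$ is the minimum to which $p$ flows.
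\end{enumerate}
\end{teo}

Item 3 is the case of minima in the correspondence of \cite{EESa} between rigid discs on the $2$-copy and flow lines, possibly attached to a disc on $L$. Flowing to a minimum is an open condition, so the attached disc is constant. See the proofs of \cite[Theorem 5.5]{EESa} and \cite[Proposition 3.2]{BG}.

\section{Operations on Legendrians}\label{sec:leg}

\subsection{Choice of differentials}

Fix any almost complex structure $J_P$ on $P$. It need not be regular for every tuple. The next lemma provides differentials for all tuples at once.

\begin{lem}\label{choice}
One can assign a differential $\partial_{\bs\La}$ to every transverse tuple so that the following hold.
\begin{enumerate}
\item[(a)] If $J_P$ is regular for $\bs\La$, then $\partial_{\bs\La}=\partial_{J_P}$.
\item[(b)] Let $\Phi$ be a finite set of transverse tuples. The Legendrians occurring in $\Phi$ can be isotoped, keeping each member of $\Phi$ transverse, so that together they form a transverse tuple, and so that some $J$ which is adapted and regular for all orderings of this tuple satisfies $\partial_J=\partial_{\bs\La}$ for every $\bs\La\in\Phi$.
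\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $J_P$ is regular for $\bs\La$. We first check that nearby regular data $(\bs\La',J)$ give the same differential. Nearby means $C^\infty$-close for the Legendrians, and $C^0$-close and unchanged outside a fixed compact set for $J$. The area allows only finitely many pairs $(c,w)$. In a Gromov limit of discs in $\cM(c;w)$, a node cuts off from $c$ a subtree whose other punctures are negative. By Stokes' theorem the node is a positive corner of that subtree. So each component has exactly one positive corner. None is constant, since signs alternate on a constant disc and it would be unstable. If the components have expected dimensions $\nu_1,\dots,\nu_k$, then
\[
|c|-|w|-1=\nu_1+\dots+\nu_k+k-1 .
\]
As $(\bs\La,J_P)$ has no disc of negative expected dimension, the same holds throughout a path-connected neighbourhood. Along a path in this neighbourhood the formula excludes breaking in expected dimension $0$. The parametrized moduli spaces are then compact zero sets of Fredholm sections of index $1$, so the counts at two regular endpoints agree modulo $2$.

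Now fix a stack for each $\bs\La$. Let $D(\bs\La)$ be the finite set of maps sending each chord $c$ to a sum of words $w$ with $\ell(w)\leq\ell(c)$. Let $Z_\Phi\subset\prod_{\bs\La}D(\bs\La)$ consist of the assignments satisfying (b) for $\Phi$ and (a) for the members of $\Phi$. It is closed, being defined by finitely many coordinates, and $Z_{\Phi\cup\Phi'}\subset Z_\Phi\cap Z_{\Phi'}$.

It is also non-empty. Perturb the Legendrians of $\Phi$ slightly into general position. Around each double point take a Darboux chart in which both sheets are linear, and make $J_P$ constant on a small ball of this chart. This $C^0$-small change gives an adapted structure. By Theorem \ref{ees} a further small change makes it regular for all orderings. The resulting differentials lie in $D(\bs\La)$, since lengths of words form a discrete set, and they satisfy (a) by the first paragraph. By Tychonoff's theorem the sets $Z_\Phi$ have a common point.
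\end{proof}

We fix such an assignment. An \emph{augmented Legendrian} is a pair $X=(\La,\ep)$ with $\ep$ an augmentation for $\partial_{(\La)}$. This is the usual notion when $J_P$ is regular for $\La$. Otherwise it refers to the differential of a regular perturbation.

\subsection{Definition of the maps}

For a transverse pair $(X_0,X_1)$, let $C(X_0,X_1)$ be spanned by $\pi(\La_0)\cap\pi(\La_1)$. These points are the mixed chords $c$ of the stack, and we give them degree $|c|+1$. For a transverse tuple define
$\mu_d:C(X_{d-1},X_d)\otimes\dots\otimes C(X_0,X_1)\to C(X_0,X_d)$ by
\begin{equation}\label{mu}
\mu_d(c_d,\dots,c_1)=\sum_{c,\,w_0,\dots,w_d}\langle\partial_{\bs\La}c,\;w_0c_1w_1\cdots c_dw_d\rangle\;\ep_0(w_0)\cdots\ep_d(w_d)\;c ,
\end{equation}
where $w_i$ runs over words of pure chords of $\La_i$. This map has degree $2-d$.

\begin{nota}
We regard a family $g=(g_d)_{d\geq1}$ of multilinear maps as a single map on composable tensors, and put
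\[
\widehat g=\sum g_{i_k}\otimes\dots\otimes g_{i_1},\qquad
\overline g=\sum\id^{\otimes r}\otimes g_j\otimes\id^{\otimes s}.
\]
The $A_\infty$-equations for $m$ read $m\overline m=0$. The functor equations for $g$ from $m$ to $m'$ read $g\overline m=m'\widehat g$, and they imply $\widehat g\,\overline m=\overline{m'}\,\widehat g$.
\end{nota}

By Lemma \ref{choice}(b), $\partial_{\bs\La}^2=0$ and the coefficients of $\partial_{\bs\La}$ agree with those for subtuples. Put $\partial_{\bs\La}^2$ in place of $\partial_{\bs\La}$ in \eqref{mu}. The terms in which the second differential falls on a pure chord vanish because $\ep_i\partial=0$. The others give
\[
\mu\overline\mu=0 .
\]

\subsection{Discs with cylindrical boundary conditions}\label{sec:cyl}

Let $(X_0,\dots,X_d)$ be a transverse tuple of disjoint Legendrians, at arbitrary heights, and let $\widetilde J$ be the cylindrical lift of a structure $J$ on $P$. Consider $\widetilde J$-holomorphic discs in $\R\times Y$, other than trivial strips, whose boundary runs through $\R\times\La_0,\dots,\R\times\La_d$ in order. They have one puncture, of either sign, at each change of label, and any number of negative pure punctures. (For $d=0$ they have one positive puncture.) Assume that they are transversely cut out, for all subtuples as well. Count those which are rigid modulo translation, weighting pure chords by the augmentations and taking the puncture between $\La_d$ and $\La_0$ as the output.

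\begin{lem}\label{lift}
The structure $J$ is regular for the stack, and this count is the map \eqref{mu} formed with $\partial_J$.
\end{lem}

\begin{proof}
This is the lifting argument of \cite{DR}. A map $(t,u,z)$ to $\R\times P\times\R$ is $\widetilde J$-holomorphic if and only if $u$ is $J$-holomorphic and
\[
dt=(dz+u^*\beta)\circ j .
\]
For the discs above, $u$ has exactly one corner which is positive for the stack, namely the output.

Conversely, let $u$ be such a disc in $P$. It converges exponentially in the strip-like ends \cite{RS}. Hence the equation $d(dz\circ j)=-d(u^*\beta\circ j)$ has a unique bounded solution $z$ with the boundary values prescribed by the $\La_i$. In each end, $z$ converges exponentially to the linear interpolation between the heights of the two sheets. This determines $t$ up to a constant, and $(t,u,z)$ is asymptotic to the strips over the corresponding chords. So projection identifies the discs modulo translation with the discs of the stack. The linearized operator of $u$ is a quotient of that of its lift, and is therefore surjective.
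\end{proof}

\section{The complex $\Cth_+$}

\subsection{Definition of the complex and of the operations}\label{sec:defcth}

On $\R\times Y$ we use a consistent choice of domain dependent almost complex structures, as in \cite{Leg}. As in \cite{CDGG}, they are cylindrical lifts near both ends. The one at the negative end is the lift of $J_P$. A tuple of cobordisms is \emph{transverse} if its members are pairwise transverse, its ends are transverse tuples, and the almost complex structures are regular for it. These are the usual genericity conditions under which the counts below are defined. We put no other restriction on $J_P$.

Write $X_i^\pm=(\La_i^\pm,\ep_i^\pm)$, where $\ep_i^+$ is the pull-back of $\ep_i^-$ by the cobordism map \cite{EHK}. For a transverse pair split
\[
C(X_0^\pm,X_1^\pm)=A^\pm\oplus B^\pm .
\]
With the Legendrians at their true heights, $A^\pm$ is spanned by the chords from $\La_0^\pm$ to $\La_1^\pm$, and $B^\pm$ by the chords from $\La_1^\pm$ to $\La_0^\pm$. If $CF$ is spanned by $\Sigma_0\cap\Sigma_1$, then
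\[
\Cth_+(\Sigma_0,\Sigma_1)=A^+\oplus CF\oplus B^- .
\]
Reversing a chord $\gamma$ changes $|\gamma|$ to $n-2-|\gamma|$. So the degrees on $A^+$ and $B^-$ are $n-1-|\gamma|$ and $|\gamma|+1$, as in \cite{Leg}.

Let $\mu^\pm$ be the counts of Section \ref{sec:cyl} at the two ends. By Lemmas \ref{choice} and \ref{lift} we have $\mu^-=\mu$. The same lemmas, applied to the structure at the positive end, show that $\mu^+$ satisfies the $A_\infty$-equations too.

Now count rigid discs with boundary on $\Sigma_0,\dots,\Sigma_d$, with $d$ inputs in the spaces $\Cth_+(\Sigma_{i-1},\Sigma_i)$, and with negative pure punctures weighted by the $\ep_i^-$. Inputs in $A^+$ are positive punctures and inputs in $B^-$ are negative ones. The output is a positive puncture in $B^+$, an intersection point, or a negative puncture in $A^-$. The three cases define maps $b_d$, $\mfm^0_d$ and $\Delta_d$, of degrees $1-d$, $2-d$ and $1-d$. Set
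\[
\bs b=b+\pr_{A^+},\qquad\bs\Delta=\Delta+\pr_{B^-},
\]
where the projections are added only for $d=1$. In our notation the operations of \cite[Section 8.1]{Leg} are
\begin{equation}\label{m}
\mfm=\pr_{A^+}\mu^+\widehat{\bs b}\;+\;\mfm^0\;+\;\pr_{B^-}\mu^-\widehat{\bs\Delta}.
\end{equation}

\subsection{$A_\infty$-equations}

\begin{prop}\label{ainf}
We have $\mfm\overline{\mfm}=0$ and $\bs\Delta\overline{\mfm}=\mu^-\widehat{\bs\Delta}$.
\end{prop}

\begin{proof}
Consider a one-dimensional moduli space of the discs just described. By SFT compactness and gluing \cite{BEHWZ,Ab,CDGG}, its ends are of two kinds:
\begin{itemize}
\item two rigid discs in the cobordism level, joined at an intersection point;
\item one non-trivial disc in a cylindrical end, rigid modulo translation, joined along chords to some number (possibly zero) of rigid discs in the cobordism level.
\end{itemize}
Ends with a pure disc in the negative end cancel because $\ep_i^-\partial=0$. Pure discs in the cobordism level convert the weights $\ep_i^-$ into $\ep_i^+$. We sort what remains by the disc which carries the output.

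If that disc is in the cobordism level, the rest of the building is attached to one of its inputs and is counted by one of the three terms of \eqref{m}. These ends contribute $(b+\mfm^0+\Delta)\overline{\mfm}$. Otherwise it is the disc in the cylindrical end, and the output lies in $B^+$ or $A^-$. Each of its inputs is then an original input or the output of a disc in the cobordism level, and these are the two summands of $\bs b$ or of $\bs\Delta$. Therefore
\[
\mfm^0\overline{\mfm}=0,\qquad b\,\overline{\mfm}=\pr_{B^+}\mu^+\widehat{\bs b},\qquad\Delta\overline{\mfm}=\pr_{A^-}\mu^-\widehat{\bs\Delta}.
\]
Adding the $A^+$- and $B^-$-components of \eqref{m} to the last two identities gives $\bs b\overline{\mfm}=\mu^+\widehat{\bs b}$ and $\bs\Delta\overline{\mfm}=\mu^-\widehat{\bs\Delta}$. Hence
\[
\mfm\overline{\mfm}=\pr_{A^+}\mu^+\overline{\mu^+}\,\widehat{\bs b}+\mfm^0\overline{\mfm}+\pr_{B^-}\mu^-\overline{\mu^-}\,\widehat{\bs\Delta}=0.\qedhere
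\]
\end{proof}

\subsection{Reduction to the negative end}

The Cthulhu complex of the reversed pair $(\Sigma_1,\Sigma_0)$ is spanned by the generators of $A^+$, $CF$ and $A^-$. Its entries count strips that we have already met, with input and output exchanged. The exception is the entry from $CF$ to $A^-$. It counts two-level buildings, made of a strip from an intersection point to a chord in $B^-$ and, below it, a disc with two positive punctures. So the transpose of its differential is
\begin{equation}\label{cth}
\begin{pmatrix}
\pr_{A^+}\mu_1^+&0&0\\
\mfm_1^0&\mfm_1^0&\mfm_1^0\pr_{B^-}\mu_1^-\\
\Delta_1&\Delta_1&\pr_{A^-}\mu_1^-
\end{pmatrix}
\qquad\text{on }A^+\oplus CF\oplus A^- .
\end{equation}

\begin{teo}[{\cite[Theorems 4.1 and 6.6]{CDGG}}]\label{acyclic}
For every transverse pair of augmented exact Lagrangian cobordisms in the symplectization of $P\times\R$, the Cthulhu complex is acyclic.
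\end{teo}

\begin{prop}\label{qis}
The map $\bs\Delta_1:\Cth_+(\Sigma_0,\Sigma_1)\to C(X_0^-,X_1^-)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Its cone is $(A^+\oplus CF\oplus B^-)\oplus(A^-\oplus B^-)$. For $\xi$ in the first copy of $B^-$, write $\xi'$ for the same element of the second copy. The boundary of $\xi$ is $\xi'+\mfm_1^0\xi$ modulo the first copy. So the first copy and its boundaries span an acyclic subcomplex. The quotient is $A^+\oplus CF\oplus A^-$, and its differential is obtained by setting $\xi=0$ and $\xi'=\mfm_1^0\xi$. This is the matrix \eqref{cth}, which is acyclic by Theorem \ref{acyclic}.
\end{proof}

\section{Local continuation elements}

\begin{lem}\label{local}
Let $\La_0$ and $\La_1$ be isotopic Legendrians, one of which is given an augmentation. Let $T_1,\dots,T_r,U$ be augmented Legendrians such that $(\La_0,\La_1,U)$ and all the tuples $(T_i,\La_0,\La_1,U)$ are transverse. Then there are an augmentation of the other Legendrian and a degree $0$ cycle $e\in C(X_0,X_1)$, where $X_j=(\La_j,\ep_j)$, such that all the maps
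\[
\mu_2(e,\cdot):C(T_i,X_0)\to C(T_i,X_1),\qquad\mu_2(\cdot,e):C(X_1,U)\to C(X_0,U)
\]
are quasi-isomorphisms.
\end{lem}

\begin{proof}
We find an augmentation and a cycle which work for all augmentations of the $T_i$ and $U$ at once. We may thus assume that the Legendrians underlying the $T_i$ are distinct. By Lemma \ref{choice}(b), all the operations in the statement come from the algebra of a single stack
\begin{equation}\label{stack}
(T_1,\dots,T_r,\La_0,\La_1,U)
\end{equation}
with an adapted regular $J$. The assertion, quantified over all augmentations, is a property of this algebra and its types.

This property is invariant under stable isomorphism. An isomorphism preserving types restricts to the algebra of each layer, and so gives bijections of augmentations. Put in place of $\partial_{\bs\La}$ in \eqref{mu}, it gives an $A_\infty$-functor whose first term is invertible, and which therefore identifies the cohomologies and their products. After a stabilization by pure generators, augmentations restrict onto the old ones, and $\mu$ depends only on the restrictions. A stabilization by mixed generators adds to one complex an acyclic summand which takes no part in $\mu_2$.

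By Theorem \ref{ees} we may therefore replace \eqref{stack} by any stack with isotopic layers. Apply Theorem \ref{twocopy} to the stack $L$ of $(T_1,\dots,T_r,\La_1,U)$. Inside $L^\uparrow\cup L$ we take
\[
(T_1^\uparrow,\dots,T_r^\uparrow,\La_1^\uparrow,\La_1,U).
\]
Give $\La_1^\uparrow$ and $\La_1$ the same augmentation $\ep$. Let $e=\sum c_x$, the sum over the local minima $x$ of $f$ on $\La_1$. It has degree $0$. In $\mu_1(e)$ the coefficient of $c_y$ is $1+1$ and that of $\hat q$ is $\ep(q)+\ep(q)$, so $e$ is a cycle. The same description of the differential gives
\[
\mu_2(e,q^\uparrow)=\hat q\ \text{ for $q$ from $\La_1$ to $T_i$},\qquad
\mu_2(q,e)=\hat q\ \text{ for $q$ from $U$ to $\La_1$}.
\]
Both chain maps are bijections between generators.
\end{proof}

\section{An $A_\infty$-category of Lagrangian cobordisms}

\subsection{Definition of the category}

Let $S$ be a finite set of transverse tuples of augmented Legendrians. An \emph{$S$-test} is a tuple $\bs T=(T_0,\dots,T_k)$ of augmented Legendrians such that $(\bs T,\bs X)$ is transverse for every $\bs X\in S$. A subtuple of an $S$-test is an $S$-test. For $X$ occurring in $S$, put
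\[
W_S(X)=\bigoplus_{\bs T}C(T_k,X)\otimes C(T_{k-1},T_k)\otimes\dots\otimes C(T_0,T_1),
\]
the sum over non-empty $S$-tests. This is a complex with differential $\overline\mu$.

We use the usual morphisms of $A_\infty$-modules \cite[Section (1j)]{Se}, evaluated only on $S$-tests. A degree $p$ element $\phi$ of $\hom_S(X,U)$ consists of a map of degree $p-k$ from each summand of $W_S(X)$ to the corresponding $C(T_0,U)$. It determines, and is determined by, the map
\[
\widetilde\phi:W_S(X)\to W_S(U),\qquad
\widetilde\phi(a_{k+1}\otimes\dots\otimes a_1)=\sum_{i=0}^k\phi(a_{k+1}\otimes\dots\otimes a_{i+1})\otimes a_i\otimes\dots\otimes a_1 .
\]
Set $D\phi=\mu\widetilde\phi+\phi\overline\mu$ and $\psi\circ\phi=\psi\widetilde\phi$. Then $\widetilde{D\phi}=\overline\mu\widetilde\phi+\widetilde\phi\overline\mu$ and $\widetilde{\psi\circ\phi}=\widetilde\psi\widetilde\phi$, so we have a differential graded category. The unit of $X$ is the identity for $k=0$ and zero for $k>0$. For $S\subset S'$, restriction to $S'$-tests preserves all this structure. Hence
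\[
\hom(X,U)=\varinjlim_S\hom_S(X,U)
\]
makes all augmented Legendrians into a unital differential graded category.

\begin{defi}
The objects of $\Fuk(\R\times Y)$ are the pairs $(\Sigma,\ep^-)$, and
\[
\hom_{\Fuk(\R\times Y)}(\Sigma_0,\Sigma_1)=\hom(X_0^-,X_1^-).
\]
Its first two operations are $D$ and $\circ$, and the higher ones vanish.
\end{defi}

\subsection{Yoneda lemma}

For $(X_0,\dots,X_d)\in S$ and $c_i\in C(X_{i-1},X_i)$, define $\lambda_d(c_d,\dots,c_1)\in\hom_S(X_0,X_d)$ by
\[
\lambda_d(c_d,\dots,c_1)(w)=\mu(c_d\otimes\dots\otimes c_1\otimes w),\qquad w\in W_S(X_0).
\]
The equation $\mu\overline\mu=0$ on $c_d\otimes\dots\otimes c_1\otimes w$ is the $A_\infty$-functor equation for $\lambda$. These maps commute with enlarging $S$.

\begin{prop}\label{yoneda}
If $(X,U)\in S$, then $\lambda_1:C(X,U)\to\hom_S(X,U)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
All the spaces $C(\cdot,\cdot)$ are finite dimensional. So, up to shifts of the summands, the cone of $\lambda_1$ is the graded dual of
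\[
N(X)=C(X,U)^\vee\;\oplus\;\bigoplus_{\bs T}C(T_k,X)\otimes\dots\otimes C(T_0,T_1)\otimes C(T_0,U)^\vee .
\]
We regard the first summand as that of the empty test. For $\eta$ in a dual factor and $j\geq0$, write
\[
\mu(a_j,\dots,a_1,\eta)=\eta\circ\mu_{j+1}(\,\cdot\,,a_j,\dots,a_1).
\]
The differential $\delta$ of $N(X)$ is then the sum of all ways of applying $\mu$ to a block of consecutive factors. Indeed, on the summand of a non-empty test, the blocks without $\eta$ are dual to $\phi\mapsto\phi\overline\mu$, the proper blocks with $\eta$ are dual to $\phi\mapsto\mu\widetilde\phi$, and the whole word is dual to $\lambda_1$. We must show that $N(X)$ is acyclic.

Let $\zeta$ be a cycle. It lies in the subcomplex $N_K(X)$ given by some finite set $K$ of tests, closed under subtuples and containing the empty one. Let $\La'$ be a perturbation of the Legendrian of $X$ such that $(\bs T,\La',\bs X)$ is transverse for all $\bs T\in K$ and $\bs X\in S$. These are finitely many generic conditions. Apply Lemma \ref{local} to the pair $(\La',X)$, the entries $T$ of members of $K$, and $U$. We obtain $X'=(\La',\ep')$ and a cycle $e\in C(X',X)$ such that
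\begin{equation}\label{maps}
\mu_2(e,\cdot):C(T,X')\to C(T,X),\qquad\mu_2(\cdot,e):C(X,U)\to C(X',U)
\end{equation}
are quasi-isomorphisms.

Form $N_K(X')$ in the same way as $N_K(X)$. For $\bs T\in K$ the tuple $(\bs T,X')$ is an $S$-test, so there is a map
\[
h:N_K(X')\to N(X),\qquad h(w)=e\otimes w .
\]
Consider the chain map $g=\delta h+h\delta$. The blocks not containing $e$ cancel and $\mu_1(e)=0$. What remains is the sum over the blocks containing $e$ and at least one more factor. These remove $X'$ from the test, so $g$ takes values in $N_K(X)$.

Filter $N_K(X')$ and $N_K(X)$ by the length of the test. These filtrations are finite and $g$ preserves them. On the graded pieces the differential applies $\mu_1$ to each factor. There $g$ is $\mu_2(e,\cdot)\otimes\id$ for a non-empty test, and the transpose of $\mu_2(\cdot,e)$ for the empty one. By \eqref{maps}, $g:N_K(X')\to N_K(X)$ is a quasi-isomorphism. So $\zeta$ is homologous to $g(w)$ for some cycle $w$, and $g(w)=\delta h(w)$ is a boundary in $N(X)$.
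\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{cont}}

\begin{proof}[Proof of Theorem \ref{main}]
The category $\Fuk(\R\times Y)$ is strictly unital by construction. Put $F=\lambda\widehat{\bs\Delta}$. Both $\lambda$ and $\bs\Delta$ satisfy the functor equations, the latter by Proposition \ref{ainf} and $\mu^-=\mu$. Hence so does $F$. The sets $S$ containing $(X_0^-,X_1^-)$ are cofinal and direct limits are exact. So $F_1=\lambda_1\bs\Delta_1$ is a quasi-isomorphism by Propositions \ref{qis} and \ref{yoneda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
There are only finitely many pairs $(\ep_1^-,e')$ with $e'$ a degree $0$ cycle in $C(X_0^-,X_1^-)$. For one of them, $\mu_2(e',\cdot):C(T,X_0^-)\to C(T,X_1^-)$ is a quasi-isomorphism for every $T$ with $(T,X_0^-,X_1^-)$ transverse. Otherwise choose for each pair a $T$ for which it fails; this finite set contradicts Lemma \ref{local} with $U$ empty.

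Let $S$ contain $(X_0^-,X_1^-)$ and let $Z$ occur in $S$. Composition with $\lambda_1(e')$ is a chain map $\hom_S(Z,X_0^-)\to\hom_S(Z,X_1^-)$. It is dual to a map between direct sums over tests, as in the proof of Proposition \ref{yoneda}. That map preserves the filtration by length, which is exhaustive and bounded below. On the graded pieces it is $\id\otimes\mu_2(e',\cdot)^\vee$, so it is a quasi-isomorphism. Thus composition with $\lambda_1(e')$ is bijective on $H^*\hom(Z,\cdot)$ for every $Z$, and $\lambda_1(e')$ is invertible in cohomology.

By Proposition \ref{qis} there is a cycle $e$ with $[\bs\Delta_1e]=[e']$, and then $[F_1e]=[\lambda_1e']$. The last assertion follows because, in cohomology, $F_1$ is bijective and takes $\mfm_2$ to composition.
\end{proof}

\end{document}
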